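\documentclass[12pt, reqno]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{conjecture}[lemma]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cp}{\mathbf{CP}^2}
\newcommand{\cpbar}{\overline{\mathbf{CP}}{}^2}
\newcommand{\sts}{(S^2\times S^2)}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
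\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Positive scalar curvature and polycyclic groups]{Positive scalar curvature up to homeomorphism on four manifolds with polycyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Sen proved that Gromov's band width inequality and Rosenberg's $S^1$-stability conjecture hold up to homeomorphism for simply connected four manifolds. We extend both theorems to all oriented four manifolds with finite cyclic fundamental group, and to those with virtually polycyclic fundamental group once $\chi-|\sigma|$ exceeds a constant depending only on the group. The threshold cannot be removed: we construct four manifolds $M$ with polycyclic fundamental group such that $M\times S^1$ carries positive scalar curvature, while no manifold homotopy equivalent to $M$ does. Hence exotic structures are not the only reason that the two conjectures fail in dimension $4$.
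\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article studies when a metric of positive scalar curvature (PSC) on $M^4\times S^1$, or on a long band over $M^4$, forces $M$ to be homeomorphic to a PSC manifold. Unless stated otherwise, $4$-manifolds are smooth, closed, connected and oriented. We write $\chi$ for the Euler characteristic and $\sigma$ for the signature.

The question comes from two conjectures, due to Rosenberg \cite[Conjecture 1.24]{Ros} and Gromov \cite[11.12, Conjecture C]{Gro18}.

\begin{conjecture}[$S^1$-stability]
A closed manifold $M$ is PSC exactly when $M\times S^1$ is PSC.
\end{conjecture}

\begin{conjecture}[Width inequality]
If a closed manifold $M^n$ is not PSC, then every metric $g$ on $X=M\times[-1,1]$ with scalar curvature $R_g\geq n(n+1)\kappa^2$, $\kappa>0$, has
\[
\wid(X,g):=\dist_g(M\times\{-1\},M\times\{1\})\leq\frac{2\pi}{(n+1)\kappa}.
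\]
\end{conjecture}

R\"ade \cite{Rad}, following an outline of Gromov \cite{Gro23}, established both statements for $n=5,6$. For $n=4$ they are false because of Seiberg--Witten theory, the standard counterexample being the quintic surface \cite[Remark 1.25]{Ros}. The quintic is, however, homeomorphic to a PSC manifold. Following Kumar and Sen, we call a $4$-manifold with this property \emph{PSC up to homeomorphism}.

\begin{theorem}[Kumar--Sen \cite{KS}]\label{thm:KS}
Let $M^4$ be simply connected. If $M$ is not PSC up to homeomorphism, then the width inequality holds for $M$. Moreover, $M$ is PSC up to homeomorphism if and only if $M\times S^1$ is PSC.
\end{theorem}

For other fundamental groups, they showed that if the width inequality fails then $M\#^k\sts$ is PSC for some unspecified $k$. They also speculated that exotic structures are the only cause of the failure of $S^1$-stability in dimension $4$ \cite[Section 1.1]{KS}. The later counterexamples of LeBrun \cite{LeB}, which have $\chi=0$ and answer a question of Xu \cite{Xu}, fit this picture, since they too are homeomorphic to PSC manifolds.

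We prove that Theorem \ref{thm:KS} holds for a large class of non-simply connected manifolds, and that the speculation is false in general.

\subsection{A counterexample to $S^1$-stability up to homeomorphism}
We start with an explicit example, whose properties are verified in Section \ref{sec:counter}. Recall that the \emph{deficiency} $\df(\Gamma)$ of a finitely presented group is the maximum, over its finite presentations, of the number of generators minus the number of relators.

\begin{example}\label{ex:small}
Let $\Gamma=\ZZ[1/210]^{12}\rtimes\ZZ^2$ be the group with generators $x_1,\dots,x_{12},s,t$ and relations
\[
[x_i,x_j]=1,\qquad [s,t]=1,\qquad sx_is^{-1}=x_i^{2},\qquad tx_it^{-1}=x_i^{105}.
\]
Take the product of two surfaces of genus $3$, whose first homology is $\ZZ^{12}$. Add two summands $S^1\times S^3$ for $s$ and $t$, and impose the missing relations by surgery on $55$ circles. This gives a spin manifold $M$ with $\pi_1(M)=\Gamma$ and $\chi(M)=122$.

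The exponents are chosen so that $M$ is spin null-bordant over $K(\Gamma,1)$, which makes $M\times S^1$ PSC. On the other hand, we will see that any PSC $4$-manifold with fundamental group $\Gamma$ has $\chi\geq 2-2\df(\Gamma)\geq132$. So $M$ is not even homotopy equivalent to a PSC manifold.
\end{example}

What goes wrong here is that $M$ is too small for its fundamental group. For virtually polycyclic groups, small manifolds turn out to be the only possible exceptions.

\subsection{Statements of main results}

\begin{definition}
A group is \emph{poly-$\ZZ$} if it has a finite subnormal series with infinite cyclic quotients. It is \emph{virtually polycyclic} if it has a poly-$\ZZ$ subgroup of finite index. The number of infinite cyclic quotients is the \emph{Hirsch length}. A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups surjects onto $\ZZ$.
\end{definition}

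All finite groups and all finitely generated virtually nilpotent groups are virtually polycyclic.

\begin{theorema}[Width inequality]\label{thmA}
For every virtually polycyclic group $\Gamma$ there is an integer $c(\Gamma)$ with the following property. Suppose that $M^4$ has $\pi_1(M)\cong\Gamma$ and
\begin{equation}\label{eq:range}
\chi(M)-|\sigma(M)|\geq c(\Gamma).
\end{equation}
If $M$ is not PSC up to homeomorphism, then every metric $g$ on $X=M\times[-1,1]$ with $R_g\geq20\kappa^2$, $\kappa>0$, satisfies
\[
\wid(X,g)\leq\frac{2\pi}{5\kappa}.
\]
Moreover:
\begin{enumerate}
\item[(a)] If $\Gamma$ is finite cyclic, one can take $c(\Gamma)=2$, so that \eqref{eq:range} always holds.
\item[(b)] If $\Gamma$ is poly-$\ZZ$ of Hirsch length $h$, one can take
\[
c(\Gamma)=2h+10-2\df(\Gamma)\leq h^2-h+10.
\]
\end{enumerate}
\end{theorema}

\begin{theorema}[$S^1$-stability]\label{thmB}
Let $M^4$ have virtually polycyclic fundamental group $\Gamma$ and satisfy \eqref{eq:range}. Then $M\times S^1$ is PSC if and only if $M$ is PSC up to homeomorphism.
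\end{theorema}

Theorem \ref{thm:KS} is the case of the trivial group. The next result shows that a condition such as \eqref{eq:range} is unavoidable.

\begin{theorema}[Failure up to homotopy equivalence]\label{thmC}
For every positive multiple $n$ of $100$ there is a spin $4$-manifold $M_n$, with poly-$\ZZ$ fundamental group of the form $\ZZ^n\rtimes\ZZ^2$ and with
\[
\sigma(M_n)=0,\qquad \chi(M_n)=\tfrac34n^2+n+2,
\]
such that the following holds. If $M=M_n\#^k\sts$ and $0\leq k<\frac18n^2-n-1$, then:
\begin{enumerate}
\item $M\times S^1$ is PSC, and the width inequality fails for $M$.
\item No closed manifold homotopy equivalent to $M$ is PSC.
\end{enumerate}
\end{theorema}

\begin{remark}
For the largest permitted $k$ we get $\chi(M)=h^2-5h+4$, where $h=n+2$ is the Hirsch length. The bound $h^2-h+10$ in Theorem \ref{thmA}(b) is therefore asymptotically sharp. Theorem \ref{thmC} also shows that there is no universal bound on the number of copies of $S^2\times S^2$ in the stable result of Kumar and Sen.
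\end{remark}

The obstruction behind Theorem \ref{thmC} comes from minimal hypersurfaces and uses no gauge theory.

\begin{theorema}[Deficiency inequality]\label{thmD}
If $M^4$ is PSC and $\Gamma=\pi_1(M)$ is locally indicable, then
\[
\chi(M)-|\sigma(M)|\geq2-2\df(\Gamma).
\]
Equality is attained for every finitely presented locally indicable group and every value of the signature.
\end{theorema}

We deduce this from the decomposition theorem of Bamler, Li and Mantoulidis \cite{BLM}. They used a related count of generators and relations to show that orbifolds are needed to decompose the product of a lens space and a circle \cite[Theorem 1.6]{BLM}. Mantione and Torres \cite{MT} obtained the same minimum for several classes of groups with $\df(\Gamma)=b_1(\Gamma)-b_2(\Gamma)$. For such groups the inequality holds for every rationally inessential manifold, by Poincar\'e duality, so they cannot produce examples like ours.

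Finally, the exceptions in Theorem \ref{thmC} disappear in finite covers.

\begin{corollary}\label{cor:virtual}
Let $M^4$ have virtually polycyclic fundamental group and $\chi(M)>|\sigma(M)|$. If $M\times S^1$ is PSC, then some finite cover of $M$ is PSC up to homeomorphism.
\end{corollary}

\subsection{Idea of proof}
If the width inequality fails, then a $\mu$-bubble provides a PSC manifold bordant to $M$ over its normal $1$-type. This step is the same as in \cite{Rad,KS}. By Kreck's theorem, $M$ then becomes PSC after adding copies of $S^2\times S^2$, and the task is to remove them.

A cancellation theorem of Crowley and Sixt does this, provided the bordism class of $M$ has a PSC representative of much smaller Euler characteristic. We show that for a virtually polycyclic group only finitely many bordism classes contain a PSC manifold, up to adding projective planes. Fixing one representative of each class gives the constant $c(\Gamma)$.

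Both this finiteness and Theorem \ref{thmD} come from \cite{BLM}. A PSC $4$-manifold is built from pieces with $b_1=0$ by gluing along spherical space forms and then doing surgery on circles. These pieces map trivially to a locally indicable group. The gluings and the circles therefore give a presentation of $\pi_1(M)$, whose deficiency is controlled by $\chi(M)-|\sigma(M)|$.

For Theorem \ref{thmC} we need a null-bordant manifold that is more economical than any presentation. Products of surfaces realize commutation relations at half the usual cost in Euler characteristic, a saving exploited by Kirk and Livingston \cite{KL} for the groups $\ZZ^n$. The resulting manifolds are not null-bordant over $\ZZ^n$. We adjoin two commuting automorphisms that kill the bordism class, at a cost linear in $n$. Since these automorphisms are scalar modulo $11$, homology with twisted coefficients still detects all $\binom n2$ commutators, and the quadratic saving survives.

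\subsection{Outline of paper}
Section \ref{sec:bands} translates the two conjectures into bordism. Section \ref{sec:surgery} proves Theorem \ref{thmD} and determines the bordism classes of the manifolds it concerns. Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{cor:virtual} are proved in Section \ref{sec:positive}. Section \ref{sec:counter} contains the proofs of Example \ref{ex:small} and Theorem \ref{thmC}.

\section{Separating hypersurfaces and bordism}\label{sec:bands}

The results of this section are known or follow by standard arguments. They hold for every finitely presented group $\Gamma$.

\subsection{Background}
Surgeries of codimension at least $3$ preserve PSC \cite{GL,SY}. In dimension $4$ this covers connected sums and surgeries on circles, and we use it without further comment. We also need the following consequence of the $\mu$-bubble method.

\begin{proposition}[{\cite[Section 5]{Gro23}, \cite{Rad}; see \cite[Section 2]{KS}}]\label{prop:bubble}
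Suppose that $X=M^4\times[-1,1]$ has a metric with $R_g\geq20\kappa^2$ and width greater than $2\pi/(5\kappa)$. Then there is a compact domain $W\subset X$ with $\partial W=(M\times\{-1\})\sqcup\Sigma$, where $\Sigma$ is a closed, possibly disconnected, PSC hypersurface in the interior of $X$.
\end{proposition}

\subsection{Preliminaries on normal $1$-types}

\begin{definition}
Put $B(\Gamma,\infty)=B\SO\times K(\Gamma,1)$. For $w\in H^2(\Gamma;\ZZ/2)$, let $B(\Gamma,w)$ be the homotopy fibre of
\[
w_2+w:B\SO\times K(\Gamma,1)\longrightarrow K(\ZZ/2,2).
\]
Regard any of these spaces $B$ as a fibration over $B\SO$. A \emph{$B$-structure} on a manifold is a lift of its stable normal bundle to $B$. It is a \emph{$1$-smoothing} if the manifold is connected and the lift is bijective on $\pi_1$ and surjective on $\pi_2$.

We write $\Omega_4(B)$ for the bordism group of $B$-manifolds. The subset $\Omega_4^+(B)$ consists of the classes that have a possibly disconnected PSC representative.
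\end{definition}

In all cases $\pi_1(B)=\Gamma$, and the fibre $\mathcal F$ of $B\to B\SO$ is connected with $\pi_2(\mathcal F)=0$. We have $\pi_2(B)=\ZZ/2$ if $w=\infty$, and $\pi_2(B)=0$ otherwise. Note also that $B(\Gamma,0)\simeq B\Spin\times K(\Gamma,1)$.

Every $M^4$ with $\pi_1(M)=\Gamma$ has a $1$-smoothing in some $B(\Gamma,w)$. If the universal cover is not spin then $w=\infty$. Otherwise $w$ is the unique class that pulls back to $w_2(M)$. We use three facts.

\begin{enumerate}
\item[(F1)] If an embedded circle in a $4$-dimensional $B$-manifold is null-homotopic in $B$, then for a suitable framing the $B$-structure extends over the trace of the surgery on it \cite[Section 3]{Kre}.
\item[(F2)] Two $B$-bordant $4$-dimensional $1$-smoothings with equal Euler characteristic become diffeomorphic after adding the same number of copies of $S^2\times S^2$ to each \cite[Theorem 2]{Kre}.
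\item[(F3)] A closed $1$-smoothing of dimension at least $5$ that is $B$-bordant to a PSC manifold is itself PSC \cite{GL,RS}; see also \cite{EF}.
\end{enumerate}

Bordant $4$-manifolds have equal signature, so their Euler characteristics have equal parity. Adding $S^2\times S^2$ to a $1$-smoothing gives a bordant $1$-smoothing and raises $\chi$ by $2$.

\begin{lemma}[PSC representatives]\label{lem:reps}
Let $B=B(\Gamma,w)$.
\begin{enumerate}
\item There is a null-bordant PSC $B$-manifold $D_w$ of dimension $4$ such that $\pi_1(D_w)\to\Gamma$ is an isomorphism and $\chi(D_w)=2-2\df(\Gamma)$.
\item Every class in $\Omega_4^+(B)$ contains a PSC $1$-smoothing.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a presentation with $a$ generators and $r$ relators, where $a-r=\df(\Gamma)$. The handlebody $\natural^a(S^1\times D^4)$ has a $B$-structure sending its core circles to the generators. Apply (F1) to $r$ disjoint circles in its boundary that represent the relators. The result is PSC and null-bordant, has fundamental group $\Gamma$, and has $\chi=2-2a+2r$. This proves (1).

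For (2), start with a PSC representative. Form the connected sum of its components with $D_w$, and also with $\cp\#\cpbar$ if $w=\infty$. The bordism class is unchanged, and the map to $B$ is now surjective on $\pi_1$ and $\pi_2$. As $\Gamma$ is finitely presented, the kernel on $\pi_1$ is normally generated by finitely many elements. Kill them by (F1), using circles that avoid the projective planes.
\end{proof}

\subsection{The stable criterion}
The implication (4)$\Rightarrow$(2) below is the stable width inequality of Kumar and Sen \cite{KS}.

\begin{proposition}\label{prop:stable}
For a $1$-smoothing $M^4\to B=B(\Gamma,w)$, the following are equivalent.
\begin{enumerate}
\item $[M]\in\Omega_4^+(B)$.
\item $M\#^k\sts$ is PSC for some $k\geq0$.
\item $M\times S^1$ is PSC.
\item For some $\kappa>0$, the band $M\times[-1,1]$ has a metric with $R_g\geq20\kappa^2$ and width greater than $2\pi/(5\kappa)$.
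\end{enumerate}
All four hold if $M$ is PSC up to homeomorphism.
\end{proposition}

\begin{proof}
Clearly (2) implies (1). Conversely, if (1) holds, Lemma \ref{lem:reps} gives a PSC $1$-smoothing $P$ bordant to $M$. Stabilize one of $M$ and $P$ until the Euler characteristics agree, and apply (F2) to obtain (2).

Assume (1). Then $M\times S^1$ is a $1$-smoothing in $B\times S^1\simeq B(\Gamma\times\ZZ,w)$, and it is bordant to the PSC manifold $P\times S^1$. So (F3) gives (3).

Assume (3). The lifted metric on $M\times\RR$ is complete and has $R\geq20\kappa^2$ for some $\kappa>0$. The width of $M\times[-\tau,\tau]$ tends to infinity with $\tau$, which gives (4).

Assume (4), and take $W$ and $\Sigma$ from Proposition \ref{prop:bubble}. The product $B$-structure on the band restricts to $W$. Thus $M$ is $B$-bordant to $\Sigma$, and (1) holds.

Finally, homeomorphic orientable $4$-manifolds become diffeomorphic after adding copies of $S^2\times S^2$, by a theorem of Gompf \cite{Gom}. So (2) holds whenever $M$ is PSC up to homeomorphism.
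\end{proof}

\section{Surgery arguments for locally indicable groups}\label{sec:surgery}

\subsection{Decomposing a PSC four manifold}
The geometric input of this section is the following theorem. It rests on Schoen--Yau descent and the classification of PSC $3$-manifolds.

\begin{theorem}[{Bamler--Li--Mantoulidis \cite[Theorem 1.4]{BLM}}]\label{thm:BLM}
Let $M^4$ be PSC. Then there are a $4$-manifold $N$ and a possibly empty disjoint union $Y\subset N$ of finitely many embedded spherical space forms $S^3/\Lambda$ such that:
\begin{enumerate}
\item Every component of $N\setminus Y$ has $b_1=0$.
\item $M$ is obtained from $N$ by surgery on disjoint circles $\gamma_1,\dots,\gamma_r$.
\end{enumerate}
\end{theorem}

In \cite{BLM} this is phrased as saying that $M$ arises from an orbifold with $b_1=0$ by $0$-surgeries, possibly at orbifold points, and $1$-surgeries. Our $N$ is the result of the $0$-surgeries, and $Y$ consists of the cross-sections of their necks. The pair $(N,Y)$ is constructed in Step I of \cite[Section 4]{BLM}, and (1) is verified in Step II.

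By van Kampen's theorem there is a surjection $q:\pi_1(N)\to\pi_1(M)$ whose kernel is normally generated by $\gamma_1,\dots,\gamma_r$.

\begin{lemma}\label{lem:free}
If $\pi_1(M)$ is locally indicable, then $q$ factors through a surjection from $\pi_1(N)$ onto a free group of rank $b_1(N)$.
\end{lemma}

\begin{proof}
Let $K\subset\pi_1(N)$ be the normal subgroup generated by the fundamental groups of the components of $N\setminus Y$. Since $Y$ is two-sided, van Kampen's theorem identifies $\pi_1(N)/K$ with the fundamental group of the graph dual to $Y$. This group is free.

Each component of $N\setminus Y$ is the interior of a compact manifold and has $b_1=0$. Its fundamental group is therefore finitely generated with finite abelianization. It follows that $K$ maps to zero in $H_1(N;\QQ)$, so the free group has rank $b_1(N)$. It also follows that the image of each of these groups in $\pi_1(M)$ is finitely generated and does not surject onto $\ZZ$. By local indicability these images are trivial, so $K\subset\ker q$.
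\end{proof}

\subsection{The deficiency inequality}

\begin{proof}[Proof of Theorem \ref{thmD}]
Put $a=b_1(N)$. By Lemma \ref{lem:free}, $\Gamma$ is the quotient of a free group of rank $a$ by the normal closure of the images of $\gamma_1,\dots,\gamma_r$. Hence $a-r\leq\df(\Gamma)$. Surgery on a circle preserves $\sigma$ and raises $\chi$ by $2$. Therefore
\[
\chi(M)-|\sigma(M)|=2-2a+2r+\big(b_2(N)-|\sigma(N)|\big)\geq2-2\df(\Gamma).
\]
Equality holds for $D_0\#^m\cp$ and $D_0\#^m\cpbar$, where $m\geq0$ and $D_0$ is given by Lemma \ref{lem:reps} with $w=0$.
\end{proof}

\begin{remark}
Some hypothesis on $\Gamma$ is needed. The PSC manifold $S^1\times\mathbf{RP}^3$ has $\chi=0$, whereas $\ZZ\times\ZZ/2$ has deficiency $0$.
\end{remark}

\subsection{The bordism class}

\begin{proposition}\label{prop:class}
Let $\Gamma$ be locally indicable and let $M^4\to B=B(\Gamma,w)$ be a PSC $1$-smoothing. Then the fundamental class of $M$ maps to zero in $H_4(\Gamma;\ZZ)$. If in addition $\sigma(M)=0$, then $[M]=0$ in $\Omega_4(B)$.
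\end{proposition}

\begin{proof}
Let $W$ be the trace of the surgeries in Theorem \ref{thm:BLM}. Turned upside down, $W$ is obtained from $M\times[0,1]$ by attaching $3$-handles. The obstruction to extending the $B$-structure over such a handle lies in $\pi_2(\mathcal F)=0$. So $N$ has a $B$-structure with $[N]=[M]$, and the induced map $\pi_1(N)\to\Gamma$ is $q$.

By Lemma \ref{lem:free}, the map $N\to K(\Gamma,1)$ factors up to homotopy through a wedge $\Theta$ of $a=b_1(N)$ circles. This proves the first claim.

It also shows that the $B$-structure of $N$ lifts to the homotopy pullback $B_\Theta$ of $B\to K(\Gamma,1)$ to $\Theta$. Since $H^2(\Theta;\ZZ/2)=0$, we have $B_\Theta\simeq BG\times\Theta$ over $B\SO$, where $G=\SO$ if $w=\infty$ and $G=\Spin$ otherwise. In both cases $\Omega_3^G=0$, so
\[
\Omega_4(B_\Theta)\cong\Omega_4^G\oplus(\Omega_3^G)^a=\Omega_4^G.
\]
The signature is injective on $\Omega_4^G$. If $\sigma(M)=0$, then $N$ bounds over $B_\Theta$, and hence over $B$.
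\end{proof}

\section{Width inequality and $S^1$-stability for polycyclic groups}\label{sec:positive}

Throughout this section $\Gamma$ is virtually polycyclic of Hirsch length $h$. Such groups are residually finite, and the class is closed under extensions. Subgroups of poly-$\ZZ$ groups are poly-$\ZZ$, so poly-$\ZZ$ groups are locally indicable. See \cite{Seg} for these facts. Also, $\Gamma$ has a $K(\Gamma,1)$ with finitely many cells in each dimension, because a subgroup of finite index does.

\subsection{General case}

\begin{lemma}[Finiteness of PSC classes]\label{lem:finite}
Let $B=B(\Gamma,w)$, and let $E_w\subset\Omega_4^+(B)$ be the set of classes of signature zero.
\begin{enumerate}
\item If $w\neq\infty$, then $E_w=\Omega_4^+(B)$.
\item The set $E_w$ is finite. If $\Gamma$ is poly-$\ZZ$, then $E_w=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent a given class of $\Omega_4^+(B)$ by a PSC $1$-smoothing $P$, using Lemma \ref{lem:reps}.

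(1) The central extension of $\Gamma$ by $\ZZ/2$ classified by $w$ is virtually polycyclic, hence residually finite. It therefore has a subgroup of finite index meeting $\ZZ/2$ trivially. The extension splits over the image of this subgroup in $\Gamma$, so $w$ vanishes there. The corresponding finite cover of $P$ is spin and PSC, and has signature zero by Lichnerowicz's theorem \cite{Lic}. Thus $\sigma(P)=0$.

(2) The poly-$\ZZ$ case is Proposition \ref{prop:class}. In general, the map $B\to B\SO\times K(\Gamma,1)$ is the identity or has homotopy fibre $\mathbf{RP}^\infty$. So it is a rational homology equivalence, and the homology of $B$ is finitely generated in each degree. By the Pontryagin--Thom construction and Serre's finiteness theorem, $\Omega_4(B)$ is finitely generated and
\[
\Omega_4(B)\otimes\QQ\cong H_4(B;\QQ)\cong\QQ\oplus H_4(\Gamma;\QQ).
\]
The two coordinates can be taken to be the signature and the image of the fundamental class.

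Let $\Gamma'\subset\Gamma$ be a poly-$\ZZ$ subgroup of finite index $d$, and let $P'\to P$ be the corresponding cover. By Proposition \ref{prop:class}, the fundamental class of $P'$ vanishes in $H_4(\Gamma';\ZZ)$. Its image in $H_4(\Gamma;\ZZ)$ is $d$ times that of $P$. So the second coordinate of $[P]$ is zero. Consequently $E_w$ lies in the torsion subgroup of $\Omega_4(B)$, which is finite.
\end{proof}

\begin{remark}
The vanishing of the second coordinate is a special case of the rational inessentiality of PSC manifolds, for which a general proof is given in the recent preprint \cite{OAI}. We do not rely on that result.
\end{remark}

The next statement combines the cancellation theorem of Crowley and Sixt \cite[Theorem 1.1]{CS} with the topological $s$-cobordism theorem for virtually polycyclic groups \cite[Theorem 7.1A]{FQ}.

\begin{theorem}[Crowley--Sixt, Freedman--Quinn]\label{thm:cancel}
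Let $Q^4$ have fundamental group $\Gamma$, and put $Q'=Q\#^k\sts$ with $k\geq h+3$. If $M\#^l\sts$ is diffeomorphic to $Q'\#^l\sts$ for some $l$, then $M$ is $s$-cobordant, and hence homeomorphic, to $Q'$.
\end{theorem}

For every $w\in H^2(\Gamma;\ZZ/2)\cup\{\infty\}$ and every $x\in E_w$, fix a PSC $1$-smoothing $P_{w,x}$ in the class $x$. There are finitely many such pairs $(w,x)$ by Lemma \ref{lem:finite}, so we can define
\begin{equation}\label{eq:c0}
c_0(\Gamma)=2h+6+\max_{w,x}\chi(P_{w,x}).
\end{equation}

\begin{proposition}\label{prop:destab}
Let $M^4\to B=B(\Gamma,w)$ be a $1$-smoothing with $[M]\in\Omega_4^+(B)$. If $\chi(M)-|\sigma(M)|\geq c_0(\Gamma)$, then $M$ is PSC up to homeomorphism.
\end{proposition}

\begin{proof}
If $w\neq\infty$, then $\sigma(M)=0$ by Lemma \ref{lem:finite}. We put $x=[M]\in E_w$ and $Q=P_{w,x}$.

If $w=\infty$, we put $x=[M]-\sigma(M)[\cp]$. This class lies in $E_\infty$, because $\cp$ and $\cpbar$ are PSC. Let $Q$ be the connected sum of $P_{\infty,x}$ with $|\sigma(M)|$ copies of $\cp$ or of $\cpbar$, according to the sign of $\sigma(M)$.

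In both cases $Q$ is a PSC $1$-smoothing bordant to $M$, and $\chi(Q)=\chi(P_{w,x})+|\sigma(M)|$. Hence $\chi(M)-\chi(Q)=2k$ for an integer $k\geq h+3$. By (F2) and Theorem \ref{thm:cancel}, $M$ is homeomorphic to the PSC manifold $Q\#^k\sts$.
\end{proof}

\subsection{Finite cyclic case}
For cyclic groups a complete classification replaces cancellation. Hambleton and Kreck \cite[Theorem C]{HK} proved that a closed oriented topological $4$-manifold with finite cyclic fundamental group is determined up to homeomorphism by that group, the intersection form on $H_2/\mathrm{torsion}$, the $w_2$-type and the Kirby--Siebenmann invariant. The $w_2$-type records whether $w=\infty$, $w=0$, or neither. For earlier work on PSC $4$-manifolds with finite fundamental group, see \cite{HKW,Den}.

\begin{proposition}\label{prop:cyclic}
Let $\Gamma$ be finite cyclic, and let $M^4\to B=B(\Gamma,w)$ be a $1$-smoothing with $[M]\in\Omega_4^+(B)$. Then $M$ is PSC up to homeomorphism.
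\end{proposition}

\begin{proof}
Since $\df(\Gamma)=0$, the manifold $D_w$ of Lemma \ref{lem:reps} has $\chi=2$, and so $b_2(D_w)=0$.

If $w=\infty$, then $w_2(M)$ is nonzero on a spherical class, so the intersection form of $M$ is odd. It is diagonalizable, by the classification of indefinite forms or by Donaldson's theorem \cite{Don} in the definite case. Put
\[
Q=D_\infty\#^{b_2^+(M)}\cp\#^{b_2^-(M)}\cpbar.
\]

If $w\neq\infty$, then $w_2(M)$ is pulled back from $\Gamma$. As $H_2(\Gamma;\ZZ)=0$, the form of $M$ is even. Its signature is zero by Lemma \ref{lem:finite}, so it is a sum of $k$ hyperbolic planes for some $k\geq0$. Put $Q=D_w\#^k\sts$.

In each case $Q$ is PSC and has the same fundamental group, form and $w_2$-type as $M$. Both manifolds are smooth, so their Kirby--Siebenmann invariants vanish. They are therefore homeomorphic.
\end{proof}

\subsection{Conclusion of the proofs}

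\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
If $\Gamma$ is finite cyclic, take $c(\Gamma)=2$. Then \eqref{eq:range} is automatic, because $\chi=2+b_2$.

If $\Gamma$ is poly-$\ZZ$, then $E_w=\{0\}$ for all $w$. We choose $P_{w,0}=D_w$ for $w\neq\infty$, and $P_{\infty,0}=D_\infty\#\cp\#\cpbar$. Formula \eqref{eq:c0} becomes $c_0(\Gamma)=2h+10-2\df(\Gamma)$. A semidirect product of an $i$-generator group with $\ZZ$ needs one further generator and $i$ further relators. By induction, $\df(\Gamma)\geq h-\binom h2$, so $c_0(\Gamma)\leq h^2-h+10$. In this case and in all remaining ones, take $c(\Gamma)=c_0(\Gamma)$.

Now let $M$ satisfy \eqref{eq:range}, and choose a $1$-smoothing $M\to B$. By Propositions \ref{prop:destab} and \ref{prop:cyclic}, condition (1) of Proposition \ref{prop:stable} implies that $M$ is PSC up to homeomorphism. The converse is the last assertion of Proposition \ref{prop:stable}. So being PSC up to homeomorphism is equivalent to each of the four conditions there. Condition (4) gives Theorem \ref{thmA}, and condition (3) gives Theorem \ref{thmB}.
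\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
Every finite cover $M'$ of $M$ has $M'\times S^1$ PSC. If $\Gamma=\pi_1(M)$ is finite, apply Theorem \ref{thmB} to the universal cover. Otherwise $\Gamma$ has poly-$\ZZ$ subgroups of arbitrarily large finite index $d$, all of Hirsch length $h$. The corresponding covers have $\chi-|\sigma|\geq d$, so Theorem \ref{thmB} applies once $d\geq h^2-h+10$.
\end{proof}

\begin{remark}
Let $\Gamma=\pi_1(M)$ be poly-$\ZZ$, let $M\times S^1$ be PSC, and put
\[
\delta=\chi(M)-|\sigma(M)|-2+2\df(\Gamma).
\]
Then $M$ is PSC up to homeomorphism if $\delta\geq2h+8$, and it is not if $\delta<0$. We do not decide the cases $0\leq\delta<2h+8$.
\end{remark}

\section{Counterexamples up to homotopy equivalence}\label{sec:counter}

\subsection{A family of metabelian groups}

\begin{definition}
A pair $(\Phi,\Psi)$ of commuting $n\times n$ integer matrices is \emph{admissible} if:
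\begin{enumerate}
\item[(i)] For $1\leq j\leq4$, the integers $\det(I-\Phi^{\otimes j})$ and $\det(I-\Psi^{\otimes j})$ are coprime.
\item[(ii)] Modulo $11$ we have $\Phi\equiv\lambda I$ and $\Psi\equiv\mu I$, where $\lambda,\mu\in\FF_{11}^\times$ and $\lambda^2\neq1$.
\end{enumerate}
\end{definition}

Fix an admissible pair. By (ii), both matrices are invertible over $\QQ$. Put
\[
V=\bigcup_{k\geq0}(\Phi\Psi)^{-k}\ZZ^n\subset\QQ^n,\qquad\Gamma=V\rtimes\ZZ^2,
\]
where the generators $s,t$ of $\ZZ^2$ act by $\Phi,\Psi$. A finitely generated subgroup of $\Gamma$ either has nontrivial image in $\ZZ^2$, or lies in $V$ and is free abelian. So $\Gamma$ is locally indicable.

If $x_1,\dots,x_n$ is the standard basis of $\ZZ^n$, then
\begin{equation}\label{eq:pres}
\Gamma=\big\langle\,\ZZ^n,s,t\ \big|\ [s,t]=1,\ sx_is^{-1}=\Phi x_i,\ tx_it^{-1}=\Psi x_i\,\big\rangle.
\end{equation}
Indeed, in the group on the right, the subgroups $(st)^{-k}\ZZ^n(st)^k$ increase with $k$. Their union is normal, has quotient $\ZZ^2$, and maps isomorphically onto $V$.

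Since $V$ is torsion-free abelian, $H_j(V;\ZZ)=\Lambda^jV$, and this group is torsion-free \cite[V.6]{Bro}. We will also use that, for any $\ZZ^2$-module $U$, the module automorphisms $s$ and $t$ induce the identity on $H_*(\ZZ^2;U)$.

\begin{lemma}\label{lem:bordism}
The projection $\Gamma\to\ZZ^2$ induces an isomorphism $\Omega_4^{\Spin}(K(\Gamma,1))\to\Omega_4^{\Spin}(T^2)$.
\end{lemma}

\begin{proof}
Let $1\leq j\leq4$, and let $f$ be the characteristic polynomial of $\Phi^{\otimes j}$. Then $f(s)$ annihilates $V^{\otimes j}\subset(\QQ^n)^{\otimes j}$, and hence its quotient $\Lambda^jV$. So $f(1)=\det(I-\Phi^{\otimes j})$ annihilates $H_*(\ZZ^2;\Lambda^jV)$. The same holds for $\det(I-\Psi^{\otimes j})$. By (i), these homology groups vanish.

The Lyndon--Hochschild--Serre spectral sequence now shows that $H_i(\Gamma;\ZZ)\to H_i(\ZZ^2;\ZZ)$ is an isomorphism for $i\leq4$. The splitting makes $T^2$ a retract of $K(\Gamma,1)$, so $H_i(K(\Gamma,1),T^2;\ZZ)=0$ for $i\leq4$. By the Atiyah--Hirzebruch spectral sequence, $\Omega_4^{\Spin}(K(\Gamma,1),T^2)=0$. The inclusion of $T^2$ is thus surjective on $\Omega_4^{\Spin}$, and the retraction induces its inverse.
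\end{proof}

The next estimate is the usual Morse inequality with twisted coefficients; compare \cite{Swa}.

\begin{lemma}\label{lem:def}
For every $m\geq0$, the free product of $\Gamma$ with a free group of rank $m$ satisfies
\[
1-\df(\Gamma*\ZZ^{*m})\geq\binom n2-m.
\]
\end{lemma}

\begin{proof}
Let $L$ be the $\Gamma$-module $\FF_{11}$ on which $V$ acts trivially and $s,t$ act by $\lambda^{-2},\mu^{-2}$. Since $\Phi\Psi$ is invertible modulo $11$, we have $V\otimes\FF_{11}=\FF_{11}^n$. Therefore $H_j(V;L)=\Lambda^j\FF_{11}^n\otimes L$, and $s,t$ act on it by the scalars $\lambda^{j-2},\mu^{j-2}$.

For $j=0,1$ we have $\lambda^{j-2}\neq1$, so these two rows of the spectral sequence $H_i(\ZZ^2;H_j(V;L))\Rightarrow H_{i+j}(\Gamma;L)$ vanish. For $j=2$ the action is trivial. Hence
\[
H_0(\Gamma;L)=H_1(\Gamma;L)=0,\qquad\dim H_2(\Gamma;L)=\binom n2.
\]
Put $\Gamma_m=\Gamma*\ZZ^{*m}$, and let the new generators act trivially on $L$. Wedging $m$ circles onto $K(\Gamma,1)$ shows that $H_i(\Gamma_m;L)$ has dimension $0$, $m$, $\binom n2$ for $i=0,1,2$ respectively.

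Let $Z$ be the $2$-complex of a presentation of $\Gamma_m$ with $a$ generators and $r$ relators. The map $H_i(Z;L)\to H_i(\Gamma_m;L)$ is bijective for $i\leq1$ and surjective for $i=2$. As $L$ is one-dimensional,
\[
1-a+r=\sum_{i=0}^2(-1)^i\dim H_i(Z;L)\geq\binom n2-m.\qedhere
\]
\end{proof}

\subsection{Surgery on a product of surfaces}

\begin{proposition}\label{prop:construct}
Let $n$ be a positive multiple of $4$, and let $\Gamma$ be the group of an admissible pair of $n\times n$ matrices.
\begin{enumerate}
\item There is a spin $4$-manifold $M$ with $\pi_1(M)=\Gamma$, $\sigma(M)=0$ and $\chi(M)=\frac34n^2+n+2$ such that $M\times S^1$ is PSC.
\item Every PSC $4$-manifold with fundamental group $\Gamma$ has $\chi-|\sigma|\geq n^2-n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) follows from Theorem \ref{thmD} and Lemma \ref{lem:def} with $m=0$.

For (1), let $F$ be the closed oriented surface of genus $n/4$, and give $F\times F$ a spin structure. Map it to $K(\Gamma,1)$ by
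\[
\pi_1(F\times F)\longrightarrow H_1(F\times F;\ZZ)=\ZZ^n\subset\Gamma,
\]
sending the standard generators to $x_1,\dots,x_n$. The composite map to $T^2$ is null-homotopic and $\sigma(F\times F)=0$, so $F\times F$ represents zero in $\Omega_4^{\Spin}(T^2)$. By Lemma \ref{lem:bordism}, it represents zero in $\Omega_4^{\Spin}(K(\Gamma,1))=\Omega_4(B(\Gamma,0))$.

Take the connected sum with two copies of $\partial(S^1\times D^4)$ whose circle factors map to $s$ and $t$. Then use (F1) to do surgery on disjoint circles representing:
\begin{itemize}
\item the $2\binom{n/2}{2}$ commutators of pairs of standard generators that belong to the same factor $F$;
\item the $2n+1$ relators displayed in \eqref{eq:pres}.
\end{itemize}
Call the result $M$. Generators from different factors already commute, so the first family of relations turns $\pi_1(F\times F)$ into $\ZZ^n$. By \eqref{eq:pres}, the map $\pi_1(M)\to\Gamma$ is an isomorphism. We have $\sigma(M)=0$ and
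\[
\chi(M)=\Big(\frac n2-2\Big)^2-4+2\Big(\frac n2\Big(\frac n2-1\Big)+2n+1\Big)=\frac34n^2+n+2.
\]

Thus $M$ is a null-bordant $1$-smoothing in $B(\Gamma,0)$. The zero class lies in $\Omega_4^+(B(\Gamma,0))$ by Lemma \ref{lem:reps}, so $M\times S^1$ is PSC by Proposition \ref{prop:stable}.
\end{proof}

\begin{proof}[Verification of Example \ref{ex:small}]
Take $n=12$, $\Phi=2I$ and $\Psi=105I$. For $1\leq j\leq4$, the number $2^j-1\in\{1,3,7,15\}$ divides $105$, so it is coprime to $105^j-1$. This gives (i). Condition (ii) holds with $\lambda=2$ and $\mu=6$. Proposition \ref{prop:construct} gives $\chi(M)=122$, and the lower bound $132$ for PSC manifolds.
\end{proof}

\begin{remark}
With $M$ as in Example \ref{ex:small}, the manifold $M'=M\#^{61}(S^1\times S^3)$ has $\chi=0$. It inherits condition (2) of Proposition \ref{prop:stable} from $M$, so $M'\times S^1$ is PSC. Its fundamental group $\Gamma*\ZZ^{*61}$ is locally indicable by the Kurosh subgroup theorem. By Theorem \ref{thmD} and Lemma \ref{lem:def}, a PSC manifold with this group has $\chi\geq2(66-61)=10$. So the restriction of $S^1$-stability to $\chi=0$, which LeBrun \cite{LeB} disproved in the smooth category, fails up to homotopy equivalence as well.
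\end{remark}

\subsection{Polycyclic examples}
To make $\Gamma$ polycyclic we need an admissible pair in $\SL_n(\ZZ)$.

\begin{lemma}\label{lem:singer}
For every prime $p$ there is a matrix $C_p\in\SL_5(\FF_p)$ with $\det(I-C_p^{\otimes j})\neq0$ for $1\leq j\leq4$.
\end{lemma}

\begin{proof}
Choose $\zeta\in\FF_{p^5}^\times$ of order $e=1+p+p^2+p^3+p^4$. Let $C_p$ be multiplication by $\zeta$ on $\FF_{p^5}\cong\FF_p^5$. Its eigenvalues are $\zeta^{p^i}$ for $i\in\ZZ/5$, and its determinant is $\zeta^e=1$.

Suppose that a product of $j$ eigenvalues equals $1$, where $1\leq j\leq4$ and repetition is allowed. Some index $i$ does not occur. After applying a power of the Frobenius automorphism, we may assume that this index is $4$. Then $e$ divides a sum $u$ of $j$ numbers from $\{1,p,p^2,p^3\}$. If $p\geq3$, then $0<u\leq4p^3\leq p^4+p^3<e$. If $p=2$, then $e=31$, while $u=32$ or $0<u\leq28$. Both cases are impossible.
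\end{proof}

\begin{lemma}\label{lem:matrices}
If $n$ is a positive multiple of $25$, then $\SL_n(\ZZ)$ contains an admissible pair.
\end{lemma}

\begin{proof}
We use that $\SL_5(\ZZ)\to\SL_5(\ZZ/m)$ is surjective for every $m$. Since $3$ has order $5$ modulo $11$, there is $A\in\SL_5(\ZZ)$ with $A\equiv3I\pmod{11}$. The integer
\[
d=\prod_{j=1}^4\det(I-A^{\otimes j})\equiv\prod_{j=1}^4(1-3^j)^{5^j}\pmod{11}
\]
is prime to $11$, and in particular nonzero. By the Chinese remainder theorem, there is $C\in\SL_5(\ZZ)$ with $C\equiv I\pmod{11}$ and $C\equiv C_p\pmod p$ for each prime $p$ dividing $d$. By Lemma \ref{lem:singer}, $\det(I-C^{\otimes j})$ is coprime to $d$ for $1\leq j\leq4$.

On $\ZZ^n=\ZZ^5\otimes\ZZ^5\otimes\ZZ^{n/25}$ put
\[
\Phi=A\otimes I\otimes I,\qquad\Psi=I\otimes C\otimes I.
\]
These matrices commute, and satisfy (ii) with $\lambda=3$ and $\mu=1$. The integers $\det(I-\Phi^{\otimes j})$ and $\det(I-\Psi^{\otimes j})$ are powers of $\det(I-A^{\otimes j})$ and $\det(I-C^{\otimes j})$ respectively, which gives (i).
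\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take the pair from Lemma \ref{lem:matrices}. Then $V=\ZZ^n$, so $\Gamma=\ZZ^n\rtimes\ZZ^2$ is poly-$\ZZ$. Let $M_n$ be the manifold of Proposition \ref{prop:construct}, and let $M=M_n\#^k\sts$.

Condition (2) of Proposition \ref{prop:stable} holds for $M_n$, and hence for $M$. So $M\times S^1$ is PSC and the width inequality fails for $M$.

A closed manifold homotopy equivalent to $M$ is an orientable $4$-manifold with fundamental group $\Gamma$ and Euler characteristic $\frac34n^2+n+2+2k$. When $k<\frac18n^2-n-1$, this is less than $n^2-n$. By Proposition \ref{prop:construct}(2), such a manifold is not PSC.
\end{proof}

\end{document}
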